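\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\so}{\mathbb S^1}
\newcommand{\woo}{W^{1,1}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A short proof of the distance formulas\\ for classes in $W^{1,1}(\Omega;\mathbb S^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brezis, Mironescu and Shafrir computed the distance and the Hausdorff distance between two classes of maps in $\woo(\Omega;\so)$ with prescribed topological singularities. We give a short, self-contained proof of both formulas. The upper bounds come from a single average over the rotations of the circle, and the lower bounds from pointwise identities.
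\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^N$, $N\ge2$, denotes a bounded domain with smooth boundary, and $\woo(\Omega;\so)$ is the multiplicative group of those $u\in\woo(\Omega;\C)$ for which $|u|=1$ a.e. Gradients are measured in the Euclidean norm of $\C^N$. We write $u\sim v$ when $u\overline v=e^{i\varphi}$ with $\varphi\in\woo(\Omega;\R)$. This equivalence relation respects products and conjugation. The class of $u$ is denoted by $\E(u)$, and its least energy by
\begin{equation}\label{eq:Sigma}
\Sigma(u):=\inf_{w\sim u}\int_\Omega|\nabla w|.
\end{equation}
For instance, if $\Omega\subset\R^2$ is simply connected and $u$ has finitely many singular points, then $\E(u)$ records their positions and degrees, and $\Sigma(u)/(2\pi)$ is the length of a minimal connection \cite{bcl,bmp}. We will not need this interpretation; a general reference for the subject is \cite{bm}.

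Two classes can be compared by means of
\begin{align*}
\dist_{\woo}(\E(u_0),\E(v_0))&:=\inf_{u\sim u_0}\,\inf_{v\sim v_0}\int_\Omega|\nabla(u-v)|,\\
\Dist_{\woo}(\E(u_0),\E(v_0))&:=\sup_{u\sim u_0}\,\inf_{v\sim v_0}\int_\Omega|\nabla(u-v)|.
\end{align*}
The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Brezis, Mironescu and Shafrir {\cite[Theorem 1.1]{bms}}]\label{th:main}
Any two maps $u_0,v_0\in\woo(\Omega;\so)$ satisfy
\begin{equation}\label{eq:dist}
\dist_{\woo}(\E(u_0),\E(v_0))=\frac2\pi\,\Sigma(u_0\overline v_0)
\end{equation}
and
\begin{equation}\label{eq:Dist}
\Dist_{\woo}(\E(u_0),\E(v_0))=\Sigma(u_0\overline v_0).
\end{equation}
\end{theorem}

After two short lemmas in Section~\ref{sec:tools}, we prove \eqref{eq:dist} in Section~\ref{sec:dist} and \eqref{eq:Dist} in Section~\ref{sec:Dist}. We take for granted only Fubini's theorem and the basic calculus rules for Sobolev functions.

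The hardest of the four inequalities is ``$\ge$'' in \eqref{eq:Dist}, which calls for an element of $\E(u_0)$ far from all of $\E(v_0)$. We use the zigzag maps of \cite{bms}. For $n\ge3$ they can be written as
\begin{equation}\label{eq:Tn}
T_n(z):=z\,e^{i\sigma_n(z)},\qquad
\sigma_n(e^{it}):=(n-1)\dist\Big(t,\frac{2\pi}{n^2}\Z\Big).
\end{equation}

\begin{proposition}[cf.\ {\cite[Proposition 1.3]{bms}}]\label{prop:zigzag}
Given $\varepsilon\in(0,1)$, there is an integer $n_\varepsilon$, depending on $\varepsilon$ alone, such that
\begin{equation}\label{eq:zigzag}
\int_\Omega|\nabla(T_n\circ u_0-v)|\ge(1-\varepsilon)\,\Sigma(u_0\overline v),
\quad\forall\,n\ge n_\varepsilon,\ \forall\,u_0,v\in\woo(\Omega;\so).
\end{equation}
\end{proposition}

Our argument departs from that of \cite{bms} in two places.

The first is the proof of \eqref{eq:zigzag}. In \cite[Lemmas 5.2--5.4 and Corollary 5.5]{bms} one builds an auxiliary $\C$-valued map, projects it onto $\so$, collapses two arcs, and compares the sets on which the successive maps stay away from $\pm1$. Here all this is replaced by one application of the product rule, identity \eqref{eq:key}.

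The second concerns the upper bounds. In \cite{bms} both rest on the dipole construction \cite[Proposition 1.2]{bms}, which is proved by averaging. The bound in \eqref{eq:dist} then requires a second average, over the foldings of $\so$, a choice of folding axis which uses the lower bound, and a passage to a subsequence. We fold before averaging. Both upper bounds then become cases of Lemma~\ref{lem:average}, and the constants $1$ and $2/\pi$ appear as the lengths of two closed curves, divided by $2\pi$.

\begin{remark}
Several ingredients are borrowed. Composing with self-maps of $\so$, averaging over the target, the maps $T_n$, the bound on $Y$ in \eqref{eq:three} and the idea of discarding the values of $u\overline v$ near $\pm1$ all come from \cite{bms}. The map $A$ of \S\ref{subsec:upper} is the one used there to prove the dipole construction of Brezis and Mironescu, and $(A,B)$ is essentially the optimal pair for the one-dimensional problem \cite[Section 3]{bms2}. Our proof of ``$\ge$'' in \eqref{eq:dist} only rephrases \cite[Lemma 4.2]{bms}, which goes back to Rubinstein and Shafrir \cite{rs}.
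\end{remark}

\begin{remark}
Analogues of \eqref{eq:Dist} for classes of prescribed degree are known in $\woo(\so;\so)$ \cite{bms2}, in $W^{1/p,p}(\so;\so)$ \cite{sh} and, by recent work of Frank and Ivanisvili \cite{fi}, in $W^{1,N}(\mathbb S^N;\mathbb S^N)$. The ``oscillatory pinning'' of \cite{fi} suggests another route to ``$\ge$'' in \eqref{eq:Dist}, through Rellich's theorem, periodic averaging and radial projection. The proof below needs none of these steps, and it is uniform in $u_0$ and $v_0$. For Theorem~\ref{th:main} itself, the only earlier proof we know is that of \cite{bms}; we have not been able to consult the text of \cite{bm}.
\end{remark}

\section{Two lemmas on compositions}\label{sec:tools}

\subsection{The field $j(u)$ and the chain rule}

For $u\in\woo(\Omega;\so)$ put $j(u):=-i\,\overline u\,\nabla u$. Differentiating $|u|^2=1$ shows that $j(u)$ is $\R^N$-valued. Moreover,
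\[
\nabla u=iu\,j(u),\qquad |j(u)|=|\nabla u|,\qquad
j(u\overline v)=j(u)-j(v),\qquad j(e^{i\varphi}u)=j(u)+\nabla\varphi.
\]
For a function $F$ on $\so$ we write
\[
\dot F(e^{it}):=\frac{d}{dt}F(e^{it}),\qquad
\mean F:=\frac1{2\pi}\int_0^{2\pi}F(e^{it})\,dt.
\]
If $F:\so\to\C$ is continuous and piecewise $C^1$, and $w\in\woo(\Omega;\so)$, then
\begin{equation}\label{eq:chain}
F(w)\in\woo(\Omega;\C)\quad\text{and}\quad\nabla[F(w)]=\dot F(w)\,j(w)\ \text{ a.e.}
\end{equation}
The values given to $\dot F$ at the finitely many corners are irrelevant, because $\nabla w=0$ a.e.\ on each level set of $w$. For $F\in C^1$, \eqref{eq:chain} is the usual chain rule. The general case follows by mollifying $F$ and using dominated convergence.

\subsection{A weighted bound for $\Sigma$}

The first lemma will give both lower bounds.

\begin{lemma}\label{lem:weight}
Let $h\in C(\so;\R)$ with $\mean h>0$, let $w\in\woo(\Omega;\so)$ and let $\psi\in\woo(\Omega;\R)$. Then
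\[
\mean h\,\Sigma(w)\le\int_\Omega|h(w)\,j(w)-\nabla\psi|.
\]
\end{lemma}

\begin{proof}
Since $h-\mean h$ has mean zero, it equals $\dot H$ for some $H\in C^1(\so;\R)$. By \eqref{eq:chain}, the map $W:=w\,e^{i(H(w)-\psi)/\mean h}$ belongs to $\E(w)$ and satisfies $\mean h\,j(W)=h(w)\,j(w)-\nabla\psi$. Now use \eqref{eq:Sigma}.
\end{proof}

\subsection{Averaging over rotations}

The second lemma will give both upper bounds.

\begin{lemma}\label{lem:average}
Let $F:\so\to\C$ be continuous and piecewise $C^1$, and let $q,w\in\woo(\Omega;\so)$. Then, for some $\zeta\in\so$,
\begin{equation}\label{eq:average}
\int_\Omega\big|\nabla[q\,F(\zeta w)]\big|\le
\mean{|\dot F|}\int_\Omega|\nabla w|+\mean{|F|}\int_\Omega|\nabla q|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, for each $\zeta$ the left-hand side is at most
\[
\int_\Omega\big(|\dot F(\zeta w)|\,|\nabla w|+|F(\zeta w)|\,|\nabla q|\big).
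\]
By Fubini's theorem, the mean of this quantity over $\zeta\in\so$ is the right-hand side of \eqref{eq:average}.
\end{proof}

\section{Proof of \eqref{eq:dist} in Theorem~\ref{th:main}}\label{sec:dist}

\subsection{A pointwise identity and the lower bound}\label{subsec:pointwise}

Let $u,v\in\woo(\Omega;\so)$ and write $w:=u\overline v=e^{i\theta}$, with $\theta(x)\in(-\pi,\pi]$. (The function $\theta$ is merely measurable and will never be differentiated.) We have
\[
-i\,\overline v\,\nabla(u-v)=w\,j(u)-j(v)=j(w)-(1-w)\,j(u)=X+iY,
\]
with the real vector fields
\begin{equation}\label{eq:XY}
X:=j(w)-(1-\cos\theta)\,j(u),\qquad Y:=\sin\theta\;j(u).
\end{equation}
Thus $|X|^2+|Y|^2=|\nabla(u-v)|^2$. Eliminating $j(u)$ from \eqref{eq:XY} gives
\[
\cos(\theta/2)\,j(w)=\cos(\theta/2)\,X+\sin(\theta/2)\,Y.
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:three}
\max\big\{|X|,\ |Y|,\ \cos(\theta/2)\,|j(w)|\big\}\le|\nabla(u-v)|\quad\text{a.e.}
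\end{equation}

\begin{proof}[Proof of ``$\ge$'' in \eqref{eq:dist}]
Let $u\sim u_0$ and $v\sim v_0$, so that $w\sim u_0\overline v_0$. The function $h(e^{it}):=\cos(t/2)$, $|t|\le\pi$, is continuous on $\so$ and has mean $2/\pi$. Lemma~\ref{lem:weight} with $\psi=0$, followed by \eqref{eq:three}, gives
\[
\frac2\pi\,\Sigma(u_0\overline v_0)\le\int_\Omega\cos(\theta/2)\,|j(w)|\le\int_\Omega|\nabla(u-v)|.\qedhere
\]
\end{proof}

\subsection{The upper bound}\label{subsec:upper}

Fix $n\ge1$. For $0\le t\le2\pi$ set
\[
\alpha(t):=\min\{nt,2\pi\},\quad \beta(t):=\min\{\alpha(t),2\pi-\alpha(t)\},\quad
A(e^{it}):=e^{i\alpha(t)},\quad B(e^{it}):=e^{i\beta(t)}.
\]
As $t$ runs through $[0,2\pi/n]$, the point $A$ goes once around the circle, while $B$ accompanies it up to $-1$ and then turns back. For the remaining values of $t$ we have $A=B=1$.

Both $\alpha(t)-t$ and $\beta(t)$ vanish at $0$ and at $2\pi$, so they define continuous, piecewise $C^1$ real functions on $\so$. It follows from \eqref{eq:chain} that
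\begin{equation}\label{eq:classes}
A(\zeta w)\sim w\quad\text{and}\quad B(\zeta w)\sim1,
\qquad\forall\,\zeta\in\so,\ \forall\,w\in\woo(\Omega;\so).
\end{equation}

\begin{proof}[Proof of ``$\le$'' in \eqref{eq:dist}]
Let $F:=A-B$. Then $F(e^{it})=2i\sin nt$ on $[\pi/n,2\pi/n]$, and $F=0$ on the rest of the circle. So $F$ travels along a segment from $0$ to $-2i$ and back, and
\[
\mean{|\dot F|}=\frac4{2\pi}=\frac2\pi,\qquad\mean{|F|}\le\frac2n.
\]
Given $w\sim u_0\overline v_0$, take $\zeta$ from Lemma~\ref{lem:average} with $q=v_0$. By \eqref{eq:classes}, $u:=v_0\,A(\zeta w)\sim u_0$ and $v:=v_0\,B(\zeta w)\sim v_0$. Since $u-v=v_0\,F(\zeta w)$, we obtain
\[
\dist_{\woo}(\E(u_0),\E(v_0))\le\frac2\pi\int_\Omega|\nabla w|+\frac2n\int_\Omega|\nabla v_0|.
\]
Let $n\to\infty$ and take the infimum over $w$.
\end{proof}

\section{Proof of \eqref{eq:Dist} in Theorem~\ref{th:main}}\label{sec:Dist}

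\subsection{The upper bound}

\begin{proof}[Proof of ``$\le$'' in \eqref{eq:Dist}]
With $A$ as above, let $F:=1-\overline A$. This time $F$ travels once around a circle of radius one, so $\mean{|\dot F|}=1$, and again $\mean{|F|}\le2/n$. Given $u\sim u_0$ and $w\sim u_0\overline v_0$, take $\zeta$ from Lemma~\ref{lem:average} with $q=u$. By \eqref{eq:classes}, the map $u\,\overline{A(\zeta w)}=u-u\,F(\zeta w)$ lies in $\E(v_0)$. Therefore
\[
\inf_{v\sim v_0}\int_\Omega|\nabla(u-v)|\le\int_\Omega|\nabla w|+\frac2n\int_\Omega|\nabla u|.
\]
Let $n\to\infty$, take the infimum over $w$, and then the supremum over $u$.
\end{proof}

\subsection{The lower bound}

By \eqref{eq:three}, $|\nabla(u-v)|$ controls $X$ with constant one, and $X$ differs from $j(w)$ by a multiple of $j(u)$. When $u$ is a zigzag, the main part of $j(u)$ is the gradient of a uniformly small function. Lemma~\ref{lem:weight} allows us to subtract any gradient, and hence to move the derivative off that function.

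\begin{proof}[Proof of Proposition~\ref{prop:zigzag}]
Fix $h\in C^1(\so;[0,1])$ which vanishes near $1$ and $-1$ and satisfies $\mean h>1-\varepsilon$. Put $g(e^{it}):=(1-\cos t)\,h(e^{it})$. Since $g$ also vanishes near $\pm1$, there is $C=C(\varepsilon)$ such that
\begin{equation}\label{eq:g}
|g(e^{it})|\le C\,|\sin t|\quad\text{and}\quad|\dot g(e^{it})|\le C\cos(t/2),\qquad\forall\,t\in[-\pi,\pi].
\end{equation}
Let $\varphi:=\sigma_n(u_0)\in\woo(\Omega;\R)$ and $u:=T_n\circ u_0=e^{i\varphi}u_0$. Then
\[
j(u)=j(u_0)+\nabla\varphi=\big(1+\dot\sigma_n(u_0)\big)\,j(u_0).
\]
From \eqref{eq:Tn} we have $|\sigma_n|\le\pi/n$ and $\dot\sigma_n=\pm(n-1)$, so that
\begin{equation}\label{eq:small}
|\varphi|\le\frac\pi n\quad\text{and}\quad|j(u_0)|\le\frac{|j(u)|}{n-2}\quad\text{a.e.}
\end{equation}

Let $w=u\overline v$, $\theta$, $X$ and $Y$ be as in \S\ref{subsec:pointwise}. By \eqref{eq:XY},
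\[
h(w)\,j(w)=h(w)\,X+g(w)\,j(u_0)+g(w)\,\nabla\varphi.
\]
The function $\psi:=\varphi\,g(w)$ is a product of two bounded $\woo$ functions, and so belongs to $\woo(\Omega;\R)$. Subtracting its gradient, we find
\begin{equation}\label{eq:key}
h(w)\,j(w)-\nabla\psi=h(w)\,X+g(w)\,j(u_0)-\varphi\,\dot g(w)\,j(w).
\end{equation}
By \eqref{eq:g} and \eqref{eq:small}, the three terms on the right are bounded in norm by
\[
|X|,\qquad\frac{C}{n-2}\,|Y|,\qquad\frac{\pi C}{n}\cos(\theta/2)\,|j(w)|,
\]
respectively. As $w\sim u_0\overline v$, Lemma~\ref{lem:weight} and \eqref{eq:three} give
\[
\mean h\,\Sigma(u_0\overline v)\le\Big(1+\frac C{n-2}+\frac{\pi C}n\Big)\int_\Omega|\nabla(u-v)|.
\]
Since $\mean h>1-\varepsilon$, this implies \eqref{eq:zigzag} for all $n$ beyond a threshold which depends only on $\varepsilon$.
\end{proof}

\begin{proof}[Proof of ``$\ge$'' in \eqref{eq:Dist}]
We have $T_n\circ u_0\sim u_0$, and $\Sigma(u_0\overline v)=\Sigma(u_0\overline v_0)$ whenever $v\sim v_0$. Thus \eqref{eq:zigzag} yields $\Dist_{\woo}(\E(u_0),\E(v_0))\ge(1-\varepsilon)\,\Sigma(u_0\overline v_0)$ for each $\varepsilon\in(0,1)$. Letting $\varepsilon\to0$ completes the proof of Theorem~\ref{th:main}.
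\end{proof}

\end{document}
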